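\documentclass[a4paper,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\id}{\mathrm{d}}
\newcommand{\caT}{{\mathcal T}}
\newcommand{\caF}{{\mathcal F}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Which force fields a nonequilibrium medium can induce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the force fields that a driven medium can exert on a slow probe, in terms of the rank of the twist between entropy flux and frenesy. Interacting Brownian particles under any nongradient driving induce every smooth force field exactly. For Markov jump processes we read the rank from the transition graph and give a necessary and sufficient condition for a field to be induced. Any medium with nonzero twist, even a two-level system, induces every field to arbitrary accuracy, at a cost in stiffness that we bound from both sides.
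\end{abstract}
\maketitle

\noindent{\bf A slow particle in an equilibrium fluid moves in a free energy landscape. If the fluid is driven, the mean force can circulate, and response theory explains where the circulation comes from. That leaves open how much freedom is gained. Can a weakly driven medium sustain a strong rotational force, or make the particle move chaotically? This paper shows that a single integer attached to the medium governs the answer. For the usual model of driven colloids, the slightest nonconservative driving removes every restriction on the force.}

\section{Introduction}

Consider a probe at position $x$, interacting through a potential $U(x,\eta)$ with fast degrees of freedom $\eta$. The latter are driven, and they dissipate into a bath at temperature $T=1/\beta$, with $k_B=1$. In the quasistatic limit the medium has its stationary law $\rho_x$ and the probe feels the statistical force
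\begin{equation}\label{force}
f(x)=-\langle\nabla_xU(x,\eta)\rangle_x .
\end{equation}
The variable $x$ has $d$ components and may collect the positions of several probes. We identify $f$ with the work form $\sum_jf_j\,\id x_j$, so that $\id f$ is its curl.

Under detailed balance $f$ derives from a free energy. The first correction in the driving is an excess work \cite{bmn}. Maes and Neto\v{c}n\'y \cite{mn} found the mechanism at arbitrary driving. Up to a sign convention, their formula reads
\begin{equation}\label{mn}
\id f=T\,\langle\id S\wedge\id D\rangle ,
\end{equation}
where the entropy flux $S$ and the frenesy $D$ are the time-antisymmetric and time-symmetric contributions to the path-space action. They call this correlation a \emph{twist}. Related two-forms have since been studied as Berry or work curvatures \cite{bkm,bit}, and nonconservative forces have been computed for various specific media \cite{pat,bcm,light}.

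Those works go from a given coupling to the force. Formula \eqref{mn} does not tell when its right-hand side is nonzero, nor which fields $f$ can come out. Here we fix the medium and its driving, let the coupling vary, and ask for all resulting fields \eqref{force}. We call them \emph{inducible}. The answer involves the classes
\begin{equation}\label{T}
\caT_s=\Big\{\id\phi+\sum_{i=1}^sp_i\,\id q_i\Big\},
\end{equation}
where $\phi,p_i,q_i$ run over all smooth real functions of $x$. Let $r$ be half the maximal rank of the twist. Without expanding in the coupling or in the driving, we obtain the following.
\begin{enumerate}
\item For any medium, all fields in $\caT_r$ are inducible, and $f\wedge(\id f)^r$ is exact for all inducible $f$.
\item For driven Brownian particles the rank is either zero or unbounded. Either all induced forces are gradient, or every smooth field is inducible.
\item For a finite jump process the inducible fields are precisely $\caT_r$, with $r$ given by a formula in terms of the transition graph.
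\item If $r\geq1$, every field is inducible up to any error $\delta>0$. The stiffness can stay bounded when $d\leq2r$. Otherwise it generically grows at least as $\delta^{-1/r}$, and that exponent is attained.
\end{enumerate}
We know of no earlier characterization of this kind, but several tools are borrowed. The functions $p_i,q_i$ are the Clebsch variables of fluid mechanics \cite{yos,gh,chern}, for which helicity \cite{mof} is the classical obstruction. Using fast spirals to produce a prescribed form goes back to Nash and Gromov \cite{nash,gro}. That the work curvature is symplectic where it is nondegenerate was noted in \cite{bit}. The separation of energies from barriers in jump processes is taken from the theory of pumps and of static response \cite{rhj,ogh,ae}.

The next section solves the problem for a two-level system. Section \ref{twist} contains the general argument, which is applied to Brownian media in Section \ref{brown} and to jump processes in Section \ref{jump}. Section \ref{stif} treats approximation and its cost. The longer computations are in the Appendices.

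\section{An example}\label{toy}

We take the two-level system of \cite{mn}, now with a probe in any dimension. The states $\eta=0,1$ are joined by two channels with rates
\[
k_{L,R}(0,1)=a_{L,R}(x)\,e^{-\beta[u(x)\pm\ve]/2},\qquad
k_{L,R}(1,0)=a_{L,R}(x)\,e^{\beta[u(x)\pm\ve]/2},
\]
where $u(x)=U(x,1)-U(x,0)$ and $\ve>0$ is the driving. The stationary occupation $p=\rho_x(1)$ satisfies
\[
\frac p{1-p}=e^{\beta(q-u)},\qquad q:=T\log\frac{a_R+a_Le^{-\beta\ve}}{a_L+a_Re^{-\beta\ve}} .
\]
The function $\caF=U(x,0)+T\log(1-p)$ has differential $\id U(x,0)+p\,(\id u-\id q)$. Hence
\begin{equation}\label{two}
f=-\id\caF-p\,\id q .
\end{equation}
These relations can be inverted. Any smooth $\caF$, $p\in(0,1)$ and $q\in(-\ve,\ve)$ are obtained from
\[
u=q+T\log\frac{1-p}p,\qquad \frac{a_L}{a_R}=\frac{e^{\beta\ve}-e^{\beta q}}{e^{\beta(\ve+q)}-1},\qquad U(x,0)=\caF-T\log(1-p).
\]

The narrow range of $q$ does not limit the force. On the unit ring, take $p=\frac12+\frac14\cos2\pi Nx$ and $q=-\frac\ve2\sin2\pi Nx$. For a suitable $\caF$, the force \eqref{two} is the constant $\pi N\ve/8$, which is as large as we like.

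What does limit the force is that \eqref{two} contains only one pair $(p,q)$. On the three-dimensional torus it implies $\int f\cdot\curl f=0$. The helical field $g=(\cos2\pi x_3,\sin2\pi x_3,0)$ has $\curl g=-2\pi g$, and is therefore never induced. Moreover,
\[
-2\pi=\int(g-f)\cdot(\curl g+\curl f),
\]
so that $|f-g|\leq\delta$ everywhere requires $\max|\curl f|\geq2\pi(\delta^{-1}-1)$. We will see that every accuracy $\delta$ can in fact be reached, with a curl of that order.

\section{Twist}\label{twist}

The probe lives in $X$, which is a closed box in $\bbR^d$ or the torus $\bbT^d=\bbR^d/\bbZ^d$. All functions are smooth. We write $f\simeq g$ when $f-g$ is the gradient of a function on $X$.

Let $y$, in an open convex subset $Y$ of a Euclidean space, list the parameters of the medium that the probe may alter. For each $y$ there is an energy $U_y(\eta)$ and a stationary law $\rho_y$. Our only assumption in this section is the smoothness of
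\[
\alpha=-\sum_a\Big\langle\frac{\partial U_y}{\partial y_a}\Big\rangle_y\id y_a .
\]
A \emph{coupling} consists of a map $y:X\to Y$ and a bare potential $V(x)$ which does not affect the medium. Then $U(x,\eta)=V(x)+U_{y(x)}(\eta)$, and \eqref{force} is the pull-back
\begin{equation}\label{pull}
f=-\id V+y^*\alpha .
\end{equation}
We define the twist as $\Omega=\id\alpha$. It is the two-form that \eqref{mn} expresses through $S$ and $D$, although we will not need that expression. The \emph{twist number} $r$ is half the largest rank of $\Omega$ on $Y$.

\medskip\noindent{\bf Result 1.} {\it (i) Let $\Omega$ have rank at least $2s$ at a point $y^0$. Then every $g\in\caT_s$ is induced exactly, by a coupling for which $y(x)$ stays in any prescribed neighborhood of $y^0$.

(ii) For every inducible $f$ the form $f\wedge(\id f)^r$ is exact. In particular $f$ is gradient when $r=0$.}\medskip

We start from an identity that is used throughout. For $P=R\cos\vartheta$ and $Q=R\sin\vartheta$,
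\begin{equation}\label{wind}
P\,\id Q=\tfrac12R^2\,\id\vartheta+\tfrac12\,\id(PQ).
\end{equation}
The angle $\vartheta$ needs to be defined only modulo $2\pi$, and only near the support of $R$.

For (i), choose a $2s$-dimensional affine subspace through $y^0$ on which $\Omega(y^0)$ is nondegenerate. By the theorem of Darboux \cite{arn}, a closed nondegenerate two-form equals $\sum_i\id P_i\wedge\id Q_i$ in suitable local coordinates. We center them at $y^0$. On a small coordinate ball in the subspace we then have $\alpha=\sum_iP_i\,\id Q_i+\id\psi$ for some function $\psi$. Given $g=\id\phi+\sum_ip_i\,\id q_i$, take a constant $c>\max_{i,x}|p_i(x)|$ and define $y(x)$ by
\begin{equation}\label{spiral}
P_i=\sqrt{\frac{2(p_i+c)}\kappa}\,\cos\kappa q_i,\qquad Q_i=\sqrt{\frac{2(p_i+c)}\kappa}\,\sin\kappa q_i .
\end{equation}
For large $\kappa$ this lies in as small a ball as we wish. By \eqref{wind}, $P_i\,\id Q_i\simeq(p_i+c)\,\id q_i\simeq p_i\,\id q_i$. Thus $y^*\alpha-g=\id V$ for some $V$, and with that bare potential \eqref{pull} gives $f=g$.

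For (ii), note that $\Omega^{r+1}=0$. The form $\alpha\wedge\Omega^r$ is therefore closed, and it is exact because $Y$ is convex. It remains to write
\[
f\wedge(\id f)^r=-\id\big[V(\id f)^r\big]+y^*(\alpha\wedge\Omega^r).
\]

The modulation \eqref{spiral} has small amplitude but steep gradients in $x$. That is why there is no conflict with \cite{mn}, where the rotational force is of second order in the amplitude of a coupling with fixed shape.

Finitely many pairs suffice to represent any field $g$. On a box, subtracting the gradient of $\int g_d\,\id x_d$ removes the last component of $g$, so that $g\in\caT_{d-1}$; see \cite{yos}. On the torus, write $g=\sum_i(g_i+c)\,\id x_i-c\sum_i\id x_i$ with $c$ large. Applying \eqref{wind} with the angles $2\pi x_i$ and $-2\pi\sum_ix_i$ gives $g\in\caT_{d+1}$. Hence \emph{every smooth field is inducible when $r\geq d-1$ on a box, or $r\geq d+1$ on the torus}.

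\section{Brownian media}\label{brown}

Take $N\geq1$ overdamped particles at positions $\eta_i\in\bbT^\nu$, following
\begin{equation}\label{lang}
\begin{split}
\id\eta_i&=\big[F(\eta_i)-\nabla_iU(x,\eta)\big]\,\id t+\sqrt{2T}\,\id B_i,\\
U(x,\eta)&=V(x)+E(\eta)+\sum_iu(x,\eta_i),
\end{split}
\end{equation}
with independent standard Brownian motions $B_i$. The driving $F$ and the interaction energy $E$ are arbitrary and fixed. The probe acts on the medium only through the probe--particle potential $u$.

\medskip\noindent{\bf Result 2.} {\it If $F$ is a gradient on $\bbT^\nu$, then every induced force is gradient. If it is not, then for every $d$ each smooth field on $X$ is induced exactly by some $V$ and $u$. One can take $u(x,\cdot)$ arbitrarily small in any given $C^k$ norm, uniformly in $x$, and supported in an arbitrarily small ball.}\medskip

In the first case $\rho_x$ is a Gibbs distribution and $f$ derives from its free energy. For the second case we show that the twist has unbounded rank.

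Let $\rho$ be the stationary density for $u=0$, with expectation $\langle\cdot\rangle$. It is smooth and positive. Write $b_i=F(\eta_i)-\nabla_iE$ for the drift and $L=T\Delta+b\cdot\nabla$ for the generator. The velocity $v=b-T\nabla\log\rho$ satisfies $\nabla\cdot(\rho v)=0$, and the mean particle current is $J(z)=\sum_i\langle v_i\,\delta(\eta_i-z)\rangle$. Since $\langle v\cdot\nabla A\rangle=0$ for all functions $A$,
\[
\langle|v|^2\rangle=\int F\cdot J\,\id z .
\]
If $J$ vanished, so would $v$. That would give $F(\eta_1)=\nabla_1(E+T\log\rho)$, and freezing the other particles shows $F$ to be gradient. Hence some component, say $J^1$, is nonzero somewhere. We fix a function $w$, supported in a small ball there, with
\[
K:=\int w^2J^1\,\id z\neq0 .
\]

For any $s$ and for an integer $\kappa$, introduce the $2s$ one-body potentials
\begin{equation}\label{obs}
O_a(\eta)=\sum_iw(\eta_i)\,c_a(\kappa\eta_i^1),\qquad c_{2l-1}(t)=\cos2\pi lt,\quad c_{2l}(t)=\sin2\pi lt,
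\end{equation}
where $l=1,\ldots,s$. Put $U_y=E+\sum_ay_aO_a$. The stationary density depends smoothly on $y\in\bbR^{2s}$, by standard elliptic theory. In Appendix \ref{high} we prove that the matrix $\Omega_{ab}=\partial_a\alpha_b-\partial_b\alpha_a$ at $y=0$ satisfies
\begin{equation}\label{lim}
\lim_{\kappa\to\infty}\kappa\,\Omega_{2l-1,2l}=-\lim_{\kappa\to\infty}\kappa\,\Omega_{2l,2l-1}=\frac{\beta^2K}{2\pi l},
\end{equation}
while all other entries of $\kappa\Omega$ tend to zero. So $\Omega$ has rank $2s$ for large $\kappa$.

Take $s=d+1$, fix such a $\kappa$, and apply Result 1 at $y^0=0$. Every field is then induced by some $V$ together with
\[
u(x,z)=w(z)\sum_ay_a(x)\,c_a(\kappa z^1),
\]
where $\max_x|y(x)|$ is as small as desired. That proves Result 2.

It matters here that $u$ may depend freely on $x$. For translation-invariant potentials and independent particles on a ring, the total force on the probes cannot exceed the total driving force \cite{pat}.

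\section{Jump media}\label{jump}

Now $\eta$ takes $n$ values, which are the vertices of a connected graph. Parallel edges represent different channels. Each oriented edge $e$ runs from a state $e^-$ to a different state $e^+$, at rate
\begin{equation}\label{rates}
k_e=\Phi_e\,e^{\beta U(e^-)+\beta W_e/2}.
\end{equation}
Under reversal of $e$, the prefactor $\Phi_e>0$ is even and the driving work $W_e$ is odd. As in \cite{mn}, the probe changes $U$ and $\Phi$ but not $W$. Thus $y=(U,\log\Phi)$. A bare potential $V$ comes with a factor $e^{-\beta V}$ in $\Phi$, which leaves the rates unchanged.

Cycles are self-avoiding, and two parallel edges count as a cycle. Edges belong to the same \emph{block} if they coincide or lie on a common cycle. This is an equivalence relation, and a spanning tree of the graph meets each block in a spanning tree of that block \cite{die}. We call a block \emph{driven} if it contains a cycle with nonzero total work.

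\medskip\noindent{\bf Result 3.} {\it The twist number is
\begin{equation}\label{r}
r=\sum_{B\ \mathrm{driven}}\big(|B|-1\big),
\end{equation}
where $|B|$ is the number of states in the block $B$. A field is inducible if and only if it belongs to $\caT_r$. For almost all rates of the uncoupled medium, each such field is induced by a coupling that changes every rate by an arbitrarily small percentage.}\medskip

For the derivation, let $r$ denote the sum in \eqref{r}. Write the stationary law as
\[
\rho(\eta)=e^{\beta[\caF-U(\eta)+h(\eta)]},
\]
where $h=0$ at a chosen root and $\caF$ normalizes. Stationarity means that the flow
\begin{equation}\label{j}
j_e=\Phi_e\big[e^{\beta h(e^-)+\beta W_e/2}-e^{\beta h(e^+)-\beta W_e/2}\big]
\end{equation}
is divergence-free. That condition does not contain $U$, so $h$ is a smooth function of $\Phi$ alone. Differentiating the normalization gives $\id\caF=\langle\id U\rangle-\langle\id h\rangle$. Therefore
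\begin{equation}\label{exact}
\alpha=-\id\caF-\langle\id h\rangle,\qquad
\Omega=\beta\,\big\langle\id U\wedge(\id h-\langle\id h\rangle)\big\rangle .
\end{equation}
This is \eqref{mn} in static form. The quantity $\beta(\id h-\langle\id h\rangle)$ is the frenetic term in the response of $\log\rho$ found in \cite{mn}.

Next we count how many components of $h$ can vary. A divergence-free flow is a sum of cycle flows, and hence is divergence-free on each block separately. On an undriven block $B$, the work $W$ is a discrete gradient, so that
\[
\sum_{e\in B}j_e\,\big[W_e-h(e^+)+h(e^-)\big]=0 .
\]
By \eqref{j}, the two factors in each term have the same sign. Thus $h(e^+)-h(e^-)=W_e$ on undriven blocks, whatever $\Phi$ is.

Choose a spanning tree, oriented away from the root. Exactly $r$ of its edges, $e_1,\ldots,e_r$, lie in driven blocks. Let $q_i=h(e_i^+)-h(e_i^-)$, and let $A_i$ be the set of states whose tree path from the root uses $e_i$. Then $\id h=\sum_i1_{A_i}\,\id q_i$, and \eqref{exact} becomes
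\begin{equation}\label{normal}
\alpha=-\id\caF-\sum_{i=1}^rp_i\,\id q_i,\qquad p_i=\rho(A_i).
\end{equation}
Every inducible field therefore lies in $\caT_r$, and $\Omega=\sum_i\id q_i\wedge\id p_i$ has rank at most $2r$.

For the converse we use that $j_{e_1},\ldots,j_{e_r}$ are all nonzero for almost every $\Phi$; see Appendix \ref{cur}. At such a $\Phi$, vary the $r$ prefactors $\Phi_{e_i}$. Suppose that the first variation of $q$, and hence of $h$, vanishes. By \eqref{j}, the flow $j_{e_i}\,\delta\log\Phi_{e_i}$ is then divergence-free. Being supported on a tree, it is zero, so all $\delta\Phi_{e_i}=0$. The derivative of $\Phi\mapsto q$ is thus onto $\bbR^r$.

At fixed $\Phi$, varying $U$ moves $\rho$ in every direction of the simplex and leaves $q$ unchanged. The functions $1,1_{A_1},\ldots,1_{A_r}$ are linearly independent, since $1_{A_i}$ jumps across $e_i$ and across no other tree edge. Hence the derivative of $y\mapsto(p,q)$ is onto $\bbR^{2r}$, and $\Omega$ has rank $2r$. Result 1 completes the proof.

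Note that the set of inducible fields does not depend on the strength of the driving. A driven ring of $n$ states has $r=n-1$, so that $d\geq2$ states suffice to induce every field on a $d$-dimensional box. For instance, three states induce the Lorenz field
\[
g=\big(10(x_2-x_1),\ 28x_1-x_2-x_1x_3,\ x_1x_2-\tfrac83x_3\big),
\]
and the overdamped motion $\dot x=f(x)$ is then exactly the Lorenz system.

Two states cannot do that on a box around $(0,0,18)$, by an obstruction from \cite{gh}. Indeed, $\curl g=(2x_1,-x_2,18-x_3)$ vanishes at that point and has an invertible derivative. At a zero of $\nabla p\times\nabla q$, a linear area-preserving change of $(p,q)$ makes $\nabla p=0$. The derivative of $\nabla p\times\nabla q$ there takes values orthogonal to $\nabla q$, or is zero, and so is not invertible.

\section{Stiffness}\label{stif}

We return to a general medium with twist number $r\geq1$, and ask how closely it can reproduce a field $g$ outside $\caT_r$. Let $X=\bbT^d$ and let $\|\cdot\|$ be the supremum norm. The stiffness matrix of the probe is $-\nabla f$. The least stiffness needed for accuracy $\delta$ is
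\[
\Lambda_g(\delta)=\inf\big\{\|\nabla f\|:\ f\text{ inducible},\ \|f-g\|\leq\delta\big\}.
\]
For $d\geq2r+1$ we define the generalized helicity
\[
I(g)=\int g\wedge(\id g)^r\wedge\sigma,\qquad \sigma=\id x_{2r+2}\wedge\cdots\wedge\id x_d,
\]
with $\sigma=1$ when $d=2r+1$. Below, $C$ denotes positive constants that depend on $g,d,r$ but not on $\delta$.

\medskip\noindent{\bf Result 4.} {\it For every smooth $g$ and all small $\delta>0$ the following holds.

(a) $\Lambda_g(\delta)\leq C/\delta$ in every dimension.

(b) $\Lambda_g(\delta)\leq C$ if $d\leq2r$.

(c) Let $d\geq2r+1$. If $I(g)\neq0$, then $\Lambda_g(\delta)\geq C^{-1}\delta^{-1/r}$. Such fields form a $C^1$-open and dense set, which meets $\caT_{r+1}$. If $g\in\caT_{r+1}$, then $\Lambda_g(\delta)\leq C\delta^{-1/r}$.

(d) Let $d\geq2r+1$. Among smooth fields with the H\"older norm $C^\theta$, the inducible ones are dense for $0\leq\theta<r/(r+1)$ and nowhere dense for $r/(r+1)<\theta\leq1$.}\medskip

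For $r=1$ and $d\geq3$, parts (a) and (c) show that the cost is of exact order $1/\delta$ for generic $g$. Part (a) also has a dynamical meaning. By Gronwall's inequality, solutions of $\dot x=f(x)$ and $\dot x=g(x)$ with the same starting point differ by at most $\delta\,t\,e^{t\|\nabla g\|}$. A driven two-level system can therefore make the probe follow any smooth flow, as closely as desired over any finite time.

The upper bounds and the density statement come from explicit fields in $\caT_r$, constructed in Appendix \ref{cons}. They are inducible by Result 1. Here we derive the obstructions.

By Result 1 and Stokes' theorem, $I(f)=0$ for all inducible $f$. For arbitrary fields, an integration by parts gives
\begin{equation}\label{diff}
I(g)-I(f)=\int(g-f)\wedge\sum_{j=0}^r(\id g)^j\wedge(\id f)^{r-j}\wedge\sigma .
\end{equation}
Hence $|I(g)|\leq C\delta\,(1+\|\nabla f\|)^r$ when $f$ is inducible and $\|f-g\|\leq\delta$. That is the lower bound in (c).

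To see that $I$ does not vanish on $\caT_{r+1}$, let $p_0\geq0$ be a nonzero bump function with small support. Let $q_0,p_1,q_1,\ldots,p_r,q_r$ agree with $x_1,\ldots,x_{2r+1}$ near that support. The field $f_0=\sum_{j=1}^rp_j\,\id q_j$ has $f_0\wedge(\id f_0)^r=0$. For $g_0=f_0+p_0\,\id q_0$, formula \eqref{diff} gives $I(g_0)=(r+1)!\int p_0\neq0$. For any $g$, the polynomial $t\mapsto I(g+tg_0)$ has leading coefficient $I(g_0)$. The set $\{I\neq0\}$ is therefore dense, and it is clearly open in $C^1$.

For the second half of (d) it now suffices that $I$ is continuous in $C^\theta$. We adapt the extension argument for Jacobians in \cite{bn}. Let $G(\cdot,t)$ be the mollification of $g$ at scale $t$, multiplied by a cutoff equal to $1$ near $t=0$ and to $0$ near $t=1$. All first derivatives of $G$ in $(x,t)$ are bounded by a constant times $\|g\|_{C^\theta}\,t^{\theta-1}$. Viewing $G$ as a one-form on $\bbT^d\times[0,1]$, Stokes' theorem yields
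\[
I(g)=\pm\int_{\bbT^d\times[0,1]}(\id G)^{r+1}\wedge\sigma .
\]
The right-hand side is the diagonal of an $(r+1)$-linear form in $g$. That form is bounded in $C^\theta$ when $\int_0^1t^{(r+1)(\theta-1)}\,\id t<\infty$, which is the condition $\theta>r/(r+1)$.

\section{Conclusion}

The twist of \cite{mn} does more than signal a departure from gradient flow. If it vanishes identically, all induced forces are gradient. If it is nonzero at a single parameter value, every force field is a uniform limit of induced forces. Its rank controls which fields are reached exactly and how stiff the approximations to the others must be. We have computed that rank for finite jump processes and for driven Brownian particles.

The couplings used here are designed for the purpose. They vary rapidly with the probe position and include a bare potential, and the quasistatic limit is taken at fixed coupling. We have not estimated the separation of time scales that they require. Also undecided are the borderline H\"older exponent $r/(r+1)$, and whether the cost $\delta^{-1/r}$ is attained for all targets when $r\geq2$.

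\appendix

\section{Twist at short wavelength}\label{high}

We prove \eqref{lim}. Let $G_a$ solve $-LG_a=O_a-\langle O_a\rangle$. The perturbed generator is $L_y=L-\sum_ay_a\nabla O_a\cdot\nabla$. Differentiating $\langle L_yG_b\rangle_y=0$ at $y=0$ gives
\[
\partial_a\alpha_b=-\partial_a\langle O_b\rangle_y=\langle\nabla O_a\cdot\nabla G_b\rangle .
\]
For smooth $A$ and $G$, integration by parts yields
\begin{equation}\label{ibp}
T\langle\nabla A\cdot\nabla G\rangle=-\langle A\,LG\rangle+\langle A\,v\cdot\nabla G\rangle .
\end{equation}
With $A=O_a$ and $G=G_b$, the first term on the right is the covariance of $O_a$ and $O_b$, which is symmetric. Hence
\begin{equation}\label{om}
\Omega_{ab}=\beta\,\langle O_a\,v\cdot\nabla G_b-O_b\,v\cdot\nabla G_a\rangle .
\end{equation}

Let $\omega_a=2\pi l$ for $a=2l-1$ and $a=2l$. From \eqref{obs},
\[
LO_a=-T\kappa^2\omega_a^2\,O_a+\kappa R_a,\qquad
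R_a=\sum_i\big[2T\partial_1w(\eta_i)+b_i^1w(\eta_i)\big]\,c_a'(\kappa\eta_i^1)+O(\kappa^{-1}).
\]
The functions $R_a$ are uniformly bounded, and they tend weakly to zero in $L^2$ by the Riemann--Lebesgue lemma. Since $L^2$ embeds compactly in $H^{-1}$, we have $\|\rho R_a\|_{H^{-1}}\to0$.

The difference $\tilde G_a=G_a-O_a/(T\kappa^2\omega_a^2)$ solves
\[
-L\tilde G_a=\frac{R_a-\langle R_a\rangle}{T\kappa\omega_a^2},
\]
where the constant is fixed by $\langle L\tilde G_a\rangle=0$. Apply \eqref{ibp} with $A=G=\tilde G_a$, for which the last term vanishes. With the Poincar\'e inequality we get
\[
\|\nabla\tilde G_a\|_{L^2}\leq C\kappa^{-1}\|\rho R_a\|_{H^{-1}}=o(\kappa^{-1}).
\]
As $O_a$ is uniformly bounded, it follows that
\[
\kappa\,\langle O_a\,v\cdot\nabla G_b\rangle=\frac1{T\omega_b^2}\sum_{i,j}\big\langle w(\eta_i)\,c_a(\kappa\eta_i^1)\,v_j^1\,w(\eta_j)\,c_b'(\kappa\eta_j^1)\big\rangle+o(1).
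\]
The terms with $i\neq j$ tend to zero, again by Riemann--Lebesgue. The sum of the terms with $i=j$ tends to $K\int_0^1c_ac_b'\,\id t$. That integral equals $\pi l$ for $(a,b)=(2l-1,2l)$, equals $-\pi l$ for $(a,b)=(2l,2l-1)$, and is zero otherwise. Substitution in \eqref{om} gives \eqref{lim}.

\section{Currents in driven blocks}\label{cur}

Let $e$ be an edge in a driven block, and let $\Gamma$ be a cycle in that block with nonzero work. We first show that $e$ itself lies on such a cycle. Suppose $e\notin\Gamma$. Some cycle contains both $e$ and an edge of $\Gamma$. Follow it from $e$ in both directions until it first meets $\Gamma$. This gives a path through $e$ between two distinct vertices of $\Gamma$. The path forms a cycle with each of the two arcs of $\Gamma$, and the works of these two cycles differ by that of $\Gamma$. So one of them is nonzero.

Call the resulting cycle $\Gamma'$, and extend it to a connected spanning subgraph with no other cycle. Set $\Phi=1$ on that subgraph and $\Phi=0$ elsewhere. The process is still irreducible, and its current vanishes off $\Gamma'$ and is constant along $\Gamma'$. If that constant were zero, \eqref{j} would make $W$ equal to the increments of $h$ around $\Gamma'$, whose sum is zero. Thus $j_e\neq0$ at this $\Phi$.

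The current $j_e$ is a rational function of $\Phi$, regular wherever the process is irreducible. Since it is not identically zero, it vanishes only on a set of measure zero.

\section{Approximating fields}\label{cons}

\subsection{Removing one pair}

Let $g=\id\phi+\sum_{j=0}^rp_j\,\id q_j\in\caT_{r+1}$. For $0<\mu<1$, put $\kappa=\mu^{-r-1}$, $c=6+\|p_0\|$ and $A_0=c+p_0$. Define successively, for $j=1,\ldots,r$,
\[
P_j=\sqrt{2A_{j-1}}\,\cos\kappa q_{j-1},\qquad Q_j=\sqrt{2A_{j-1}}\,\sin\kappa q_{j-1},\qquad A_j=c-P_j .
\]
Since $2\sqrt c\leq c-1$, induction gives $1\leq A_j\leq2c$. The $P_j,Q_j$ are thus smooth and uniformly bounded, with gradients of order $\kappa$. By \eqref{wind},
\[
(p_j+\mu^jP_j)\,\id(q_j+\mu^rQ_j)\simeq p_j\,\id q_j+\mu^jP_j\,\id q_j-\mu^rQ_j\,\id p_j+\mu^{j-1}A_{j-1}\,\id q_{j-1}.
\]
Up to a gradient, the last term is $p_0\,\id q_0$ for $j=1$, and is $-\mu^{j-1}P_{j-1}\,\id q_{j-1}$ for $j\geq2$. The sum over $j=1,\ldots,r$ therefore telescopes, and
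\[
f=g+\mu^r\Big(P_r\,\id q_r-\sum_{j=1}^rQ_j\,\id p_j\Big)\in\caT_r .
\]
We have $\|f-g\|\leq C\mu^r$ and $\|\nabla f\|\leq C/\mu$, which is the upper bound in Result 4(c).

By interpolation, $\|f-g\|_{C^\theta}\leq C\mu^{r-(r+1)\theta}$, which tends to zero for $\theta<r/(r+1)$. Applying this to $r+1$ of the pairs shows that $\caT_s$ lies in the $C^\theta$-closure of $\caT_{s-1}$ for every $s>r$. Every field belongs to $\caT_{d+1}$, so the density statement in Result 4(d) follows.

\subsection{One pair in any dimension}

We use the classical covering by shifted grids \cite{ost}. Gluing local phases at the scale used below is familiar from \cite{don}.

Fix $m\geq d+1$, and let $\ell\leq1/3$ be the inverse of an integer. For $k=1,\ldots,m$, the \emph{cubes of color} $k$ are the components of the set where
\[
\operatorname{dist}(x_i/\ell-k/m,\bbZ)>\frac1{4m}\quad\text{for all }i .
\]
Take a smooth $1$-periodic function $w$ with values in $[0,1]$. Let it vanish within distance $1/(3m)$ of $\bbZ$ and equal one at distance at least $1/(2m)$. Then $w_k(x)=\prod_iw(x_i/\ell-k/m)$ is supported in the cubes of color $k$. Each coordinate $x_i$ can make $w_k<1$ for at most one $k$. At every point, therefore, some $w_k$ equals one.

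On a cube of color $k$ with center $x^0$, set $\phi_k(x)=g(x^0)\cdot(x-x^0)$. Then $\id\phi_k$ is constant on the cube and $\id\phi_k-g=O(\ell)$.

For Result 4(a), take $m=d+1$ and $\chi_k=w_k/(\sum_jw_j^2)^{1/2}$. We give each color its own harmonic:
\[
z=\sum_kz_k,\qquad z_k=\ell\,a_k\,e^{\mathrm ik\phi_k/\ell^2},\qquad a_k=\chi_k/\sqrt k .
\]
The form $\operatorname{Im}(\bar z\,\id z)\simeq2\operatorname{Re}z\;\id\operatorname{Im}z$ belongs to $\caT_1$. Its diagonal terms add up to $\sum_k\chi_k^2\,\id\phi_k$. That differs from $g$ by $O(\ell)$, and the difference has gradient $O(1)$. For $j\neq k$, direct differentiation gives
\begin{multline*}
\bar z_j\,\id z_k-\frac k{k-j}\,\id(\bar z_jz_k)=e^{\mathrm i(k\phi_k-j\phi_j)/\ell^2}\\
\times\Big[\ell^2a_j\,\id a_k-\frac{k\ell^2}{k-j}\,\id(a_ja_k)+\frac{\mathrm i\,jk}{k-j}\,a_ja_k\,(\id\phi_j-\id\phi_k)\Big].
\end{multline*}
The bracket is $O(\ell)$ with gradient $O(1)$, and the phase has gradient $O(\ell^{-2})$. After subtracting the exact terms, we obtain $f\in\caT_1$ with $\|f-g\|\leq C\ell$ and $\|\nabla f\|\leq C/\ell$.

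\subsection{Bounded stiffness}

For Result 4(b) we have $d\leq2r$, so that we can take $m=2r+1$. We merge the first $2r$ colors two by two. For $j=1,\ldots,r$, let
\[
D_j=\{w_{2j-1}+w_{2j}>1/2\},\qquad \tau_j=\frac{w_{2j}}{w_{2j-1}+w_{2j}}\quad\text{on }D_j .
\]
Where a cube of color $2j-1$ meets one of color $2j$, the intersection is a box of size at most $\ell$. On it, $\phi_{2j}-\phi_{2j-1}$ is affine with gradient $O(\ell)$. Subtracting a suitable multiple of $2\pi\ell^2$ leaves an affine function $\psi=O(\ell^2)$.

Define $\Theta_j$ on $D_j$, modulo $2\pi\ell^2$, by
\[
\Theta_j=\begin{cases}
\phi_{2j-1}+\tau_j\psi&\text{on those intersections},\\
\phi_{2j-1}&\text{off the support of }w_{2j},\\
\phi_{2j}&\text{off the support of }w_{2j-1}.
\end{cases}
\]
These three open sets cover $D_j$, and the definitions agree on overlaps. The form $\id\Theta_j-g$ is $O(\ell)$ with gradient $O(1)$. For the remaining color, let $\Theta_0$ be a smooth real function on the torus that equals $\phi_m$ near the support of $w_m$.

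Take a smooth $\zeta$ that vanishes below $2/3$ and equals one from $1$ on. Normalize the functions $w_m$ and $\zeta(w_{2j-1}+w_{2j})$ to obtain $\xi_0,\xi_1,\ldots,\xi_r$ with $\sum_j\xi_j^2=1$. Their gradients are $O(\ell^{-1})$. The field
\[
f=\sum_{j=0}^r\xi_j^2\,\id\Theta_j=\id\Theta_0+\sum_{j=1}^r\xi_j^2\,\id(\Theta_j-\Theta_0)
\]
belongs to $\caT_r$, by \eqref{wind} with $R=\sqrt2\,\ell\xi_j$ and $\vartheta=(\Theta_j-\Theta_0)/\ell^2$. Finally, $f-g=\sum_j\xi_j^2(\id\Theta_j-g)$ is $O(\ell)$ with gradient $O(1)$, as required.

\end{document}
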